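\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{Theta*}{Theta curve lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Fix}{\mathrm{Fix}\,}
\newcommand{\area}{\mathrm{area}}
\numberwithin{equation}{section}

\begin{document}
\title{On symmetric periodic points and the doubling of area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang proved that an area preserving reversible map of the annulus with one periodic point has infinitely many interior symmetric periodic points. We give a short proof of this theorem. Otherwise some piece of the symmetry axis would have pairwise disjoint images, with common endpoints, under an iterate of the map. The area enclosed by this piece and its $n$-th image would then at least double whenever $n$ doubles, which is impossible. The only tool from plane topology is the fact that a theta curve cuts the sphere into three regions. A signed version of the argument gives the known refinements concerning odd periods and periods prime to a given integer.
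\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Main results and earlier work}

Symmetric periodic points of a reversible map are traditionally found by intersecting the symmetry axis with its images, see \cite{Bir15,DeV58,Dev76}. This note shows that on the annulus a single inequality between three areas supplies infinitely many such intersections.

Write $I(x,y)=(-x,y)$ and
$$
A:=\{z\in\R^2\mid 1\leq|z|\leq2\},\qquad \mathring A:=\{z\in\R^2\mid 1<|z|<2\}.
$$
Throughout, $\Om$ is $A$, $\mathring A$, or one of the two half-closed annuli between them. The axis $\Fix I$ meets $\mathring A$ in the two open segments
$$
Y_+:=\{0\}\times(1,2),\qquad Y_-:=\{0\}\times(-2,-1).
$$
A homeomorphism $f$ of $\Om$ is {\bf reversible} if $f\circ I=I\circ f^{-1}$. A periodic point $z$ of $f$ is {\bf symmetric} if its orbit contains $I(z)$. In particular, every periodic point on $Y_\pm$ is symmetric and interior. By {\bf area} on $\Om$ we mean Lebesgue measure or, more generally, any fixed finite Borel measure which is positive on nonempty open sets.

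Franks \cite{Fra92,Fra96} showed that an area preserving homeomorphism of the annulus with a periodic point has infinitely many of them. The reversible counterpart is the main theorem of Kang \cite[Theorem 1.1]{Kan14}. We prove it in the following form, which also locates the periodic points.

\begin{Thm}\label{thm:main}
Let $f$ be an area preserving reversible map of $\Om$ with a periodic point. Then $f$ has infinitely many interior symmetric periodic points. In fact each of $Y_+$ and $Y_-$ contains infinitely many.
\end{Thm}

The given periodic point may be non-symmetric and may lie on the boundary. The map may reverse the orientation or exchange the two ends. The proof treats all these cases at once. The statement for the disk, \cite[Corollary 1.2]{Kan14}, follows.

\begin{Cor}\label{cor:disk}
Let $f$ be a reversible map of the open or closed unit disk which preserves Lebesgue measure. Then either $f$ has infinitely many interior symmetric periodic points, or it has exactly one periodic point, which is an interior symmetric fixed point.
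\end{Cor}

The same method controls periods. The next result is due to Kang \cite[Theorem 1.3]{Kan14} for $q=2$ and to Liu, Wang and Yan \cite[Theorem 2]{LWY22} in general.

\begin{Thm}\label{thm:prime}
Let $q\in\N$, and let $f$ be an area preserving reversible map of $\Om$ isotopic to the identity. If $f$ has a periodic point whose period is prime to $q$, then each of $Y_+$ and $Y_-$ contains infinitely many symmetric periodic points whose periods are prime to $q$.
\end{Thm}

The proof of Theorem \ref{thm:main} consists of Section \ref{sec:rev}, Proposition \ref{prop:arc} and the first proof in Section \ref{sec:mainproof}. The rest of the note serves the two supplements.

\subsection{Relation to earlier proofs}

The closest argument is Kang's own \cite[Proposition 5.1 and Theorem 5.2]{Kan14}. It has two stages. The first finds one interior symmetric periodic point, with two cases according to whether a symmetry segment meets its image on the boundary. The second punctures the annulus and argues again. Both stages follow the successive images of a region around the annulus, and must control their overlaps and their position relative to the axis. The proof of Liu, Wang and Yan \cite[Sections 4 and 5]{LWY22} is written for maps isotopic to the identity. It obtains two different rotation numbers from Kac's theorem and the ergodic theorem, and then applies a reversible Poincar\'e--Birkhoff theorem based on \cite[Theorem 1.5]{Kan14}.

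From Kang we take the idea of measuring the region between a piece of the axis and its image. A curve joining two fixed points on the sphere, with a third fixed point as a reference, appears in Le Calvez's approach to Franks' theorem \cite{LeC05}, see also \cite[Section 3]{LWY22}. That swept area grows linearly under iteration is the classical additivity of the action, and Propositions \ref{prop:arc} and \ref{prop:signed} are topological forms of this fact.

The simplification comes from two choices. First, the given periodic point is used only to decide which side of a closed curve is its inside. This removes the two stages and the case distinctions. Second, we compare only three arcs at a time, the images at times $0$, $n$ and $2n$. We therefore never need to know in which direction the arcs move or how a long chain of regions is arranged. The proof of Theorem \ref{thm:main} uses no lifts, rotation numbers, fixed point theorems or orientations.

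\section{Reversible maps and the sphere}\label{sec:rev}

Reversibility enters the proof of Theorem \ref{thm:main} only through the following classical observation.

\begin{Lemma}\label{lem:axis}
Let $f$ be reversible and $n\in\N$. If $z$ and $f^n(z)$ both lie on $\Fix I$, then $f^{2n}(z)=z$.
\end{Lemma}
\begin{proof}
We have $f^n(z)=I(f^n(z))=f^{-n}(I(z))=f^{-n}(z)$.
\end{proof}

Adding one point at each end of $\mathring A$ gives a sphere $\Sigma:=\mathring A\cup\{e_1,e_2\}$, in which $Y_+$ and $Y_-$ are open arcs from $e_1$ to $e_2$. Here an {\bf open arc} is an embedded compact interval with its two endpoints removed. A homeomorphism of $\Om$ preserves $\mathring A$. It thus induces a homeomorphism of $\Sigma$, denoted by the same letter, which permutes $e_1$ and $e_2$. The area of $U\subset\Sigma$ is that of $U\cap\mathring A$.

Fix a point $c\in\Om$, possibly on the boundary. For small $r>0$ the set $B_r:=\{z\in\mathring A\mid |z-c|<r\}$ is nonempty, open and connected. We say that $K\subset\Sigma$ {\bf avoids} $c$ if it misses some $B_r$. If $K$ is also compact, a single component of $\Sigma\setminus K$ contains $B_r$ for all small $r$, and we call it the {\bf outside} of $K$. If $K$ is a Jordan curve, the other component is its {\bf inside}. A homeomorphism of $\Om$ fixing $c$ respects these three notions, because it and its inverse are continuous at $c$. For $c\in\mathring A$ they have their usual meaning in the plane $\Sigma\setminus\{c\}$.

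\section{On arcs joining fixed points}

We use the Jordan curve theorem together with its standard companion \cite[Lemma 64.1]{Mun00}.

\begin{Theta*}
Let three compact arcs in the sphere have the same two endpoints and be otherwise pairwise disjoint. Then the complement of their union has three components, one for each pair of arcs. The component belonging to a pair is one of the two sides of the Jordan curve formed by that pair.
\end{Theta*}

\begin{Prop}\label{prop:arc}
Let $g$ be an area preserving homeomorphism of $\Om$ fixing $c\in\Om$. Let $\alpha\subset\Sigma$ be an open arc which avoids $c$ and whose endpoints $a,b$ are fixed by $g$. Then $g^n(\alpha)\cap\alpha\neq\emptyset$ for some $n\in\N$.
\end{Prop}
\begin{proof}
Suppose not. Then the arcs $\gamma_i:=g^i(\alpha)\cup\{a,b\}$, $i\geq0$, avoid $c$ and meet one another only at $a$ and $b$. For $i\neq j$ let $D_{ij}$ be the inside of the Jordan curve $\gamma_i\cup\gamma_j$. Since $g(D_{ij})=D_{i+1,j+1}$, the area of $D_{ij}$ depends only on $|i-j|$. Call it $m(|i-j|)$. Note that $0<m(n)\leq\area(\Om)$ for all $n\in\N$.

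Apply the theta curve lemma to $\gamma_0,\gamma_n,\gamma_{2n}$. Write $\{0,n,2n\}=\{i,j,k\}$ in such a way that the outside of their union is the component belonging to $\gamma_i\cup\gamma_k$. The other two components are then $D_{ij}$ and $D_{jk}$. They are disjoint, and they lie in $D_{ik}$ because they miss both $\gamma_i\cup\gamma_k$ and its outside. So one of the three positive numbers
$$
m(n),\quad m(n),\quad m(2n)
$$
is at least the sum of the other two. This can only be the last one, that is,
$$
m(2n)\geq 2\,m(n).
$$
Hence $m(2^s)\geq2^s\,m(1)$ for all $s\in\N$, contradicting $m\leq\area(\Om)$.
\end{proof}

\begin{Rmk}
The point $c$ cannot be dispensed with. Under an irrational rotation the images of $Y_+$ are pairwise disjoint arcs from $e_1$ to $e_2$.
\end{Rmk}

\section{Proofs of the main results}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:disk}}\label{sec:mainproof}

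\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c\in\Om$ be a periodic point. The closures of $Y_+$ and $Y_-$ in $\R^2$ are disjoint, so one of these segments, say $Y$, avoids $c$. Suppose that $Y$ contains only finitely many periodic points, possibly none. Remove them, and let $\alpha$ be a component of what remains. Each endpoint of $\alpha$ in $\Sigma$ is a removed point or one of $e_1,e_2$. Hence some iterate $g$ of $f$ fixes $c$ and both endpoints. By Proposition \ref{prop:arc} there are $z\in\alpha$ and $n\in\N$ with $g^n(z)\in\alpha$. By Lemma \ref{lem:axis} the point $z$ is periodic, contrary to the choice of $\alpha$.

Thus $Y$ contains infinitely many periodic points, and they are all interior and symmetric. Taking one of them as $c$ gives the same conclusion for the other segment.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disk}]
Let $L$ be the open vertical diameter, and let $H_\pm$ be the open half-disks on its two sides. We claim that $f(L)$ meets $L$. Otherwise $f(L)$ lies in one half-disk, say $H_+$, and the connected set $H_-\cup L$ lies in one of the open sets $f(H_\pm)$. That set then has more than half of the total area, which is impossible.

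By Lemma \ref{lem:axis} there is thus a point $p\in L$ with $f^2(p)=p$. If $p$ is the only periodic point, then $f(p)=p$ and we are done. Otherwise $f^2$ has a periodic point in the disk punctured at $p$. A homeomorphism commuting with $I$ identifies the punctured disk with an open or half-closed annulus $\Om$. Theorem \ref{thm:main}, applied to $f^2$ and the transported measure, gives infinitely many periodic points on $L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:prime}}

Two small additions are needed. The first removes the factor $2$ in Lemma \ref{lem:axis} and is a variant of \cite[Theorem 1.5]{Kan14}. It relies on the theorem of Brouwer, Ker\'ekj\'art\'o and Eilenberg that a homeomorphism of the sphere of finite order is conjugate to an orthogonal map \cite[Theorem 4.1]{CK94}.

\begin{Lemma}\label{lem:swap}
Let $h$ be a reversible map of $\Om$ which preserves the orientation and fixes $e_1$. If an interval $\alpha\subset Y_\pm$ meets $h(\alpha)$, then $h$ has a fixed point in $\alpha$.
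\end{Lemma}
\begin{proof}
The map $J:=h\circ I$ is an orientation reversing involution of $\Sigma$ which fixes $e_1$. It is therefore conjugate to the reflection in a great circle. In particular, a connected set containing a point and its image under $J$ meets $\Fix J$. Since $J=h$ on $\alpha$, the interval $\alpha$ is such a set, and a point of $\alpha\cap\Fix J$ is fixed by $h$.
\end{proof}

The second addition is the signed version of Proposition \ref{prop:arc}.

\begin{Prop}\label{prop:signed}
In the setting of Proposition \ref{prop:arc}, assume that $g$ preserves the orientation and that $g(\alpha)\cap\alpha=\emptyset$. Then $g^n(\alpha)\cap\alpha\neq\emptyset$ for all sufficiently large $n$.
\end{Prop}
\begin{proof}
Orient the arcs $\gamma_i=g^i(\alpha)\cup\{a,b\}$ from $a$ to $b$. Each loop $\gamma_i-\gamma_{i+1}$ is a Jordan curve with inside $g^i(D)$, where $D$ is the inside of $\gamma_0-\gamma_1$. Let $n\in\N$ satisfy $g^n(\alpha)\cap\alpha=\emptyset$, so that $\gamma_0-\gamma_n$ is a Jordan curve as well.

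Choose a point $p$ in the outside of $K:=\gamma_0\cup\dots\cup\gamma_n$, and compute winding numbers in the plane $\Sigma\setminus\{p\}$. For $0\leq i<n$ the loop $\gamma_i-\gamma_{i+1}$ has winding number $\varepsilon_i=\pm1$ on its inside and $0$ on its outside. The sign records whether the inside lies to the left or to the right of the loop. Since $g$ preserves the orientation, it does not depend on $i$. The sum of these $n$ loops is $\gamma_0-\gamma_n$, whose winding numbers have absolute value at most $1$. Hence no point of $\Sigma\setminus K$ lies in two of the open sets $D,g(D),\dots,g^{n-1}(D)$. As $K$ is nowhere dense, these sets are pairwise disjoint. Therefore $n\leq\area(\Om)/\area(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
Call a point \emph{good} if it is periodic with period prime to $q$. Let $c$ be good, and let $Y\in\{Y_+,Y_-\}$ avoid $c$. Suppose that $Y$ contains only finitely many good points, and let $\alpha$ be a component of their complement in $Y$. Being isotopic to the identity, $f$ preserves the orientation and fixes $e_1$ and $e_2$. So there is $k$ prime to $q$ such that $g:=f^k$ fixes $c$ and both endpoints of $\alpha$.

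If $n$ is prime to $q$, the reversible map $g^n$ has no fixed point in $\alpha$, since such a point would be good. Lemma \ref{lem:swap} then gives $g^n(\alpha)\cap\alpha=\emptyset$. This holds for $n=1$ and for arbitrarily large $n$, contradicting Proposition \ref{prop:signed}. Thus $Y$ contains infinitely many good points. Taking one of them as $c$ settles the other segment.
\end{proof}

\begin{thebibliography}{LWY22}

\bibitem[Bir15]{Bir15}
G.~D.~Birkhoff, \emph{The restricted problem of three bodies}, Rend. Circ. Mat. Palermo \textbf{39} (1915), 265--334.

\bibitem[CK94]{CK94}
A.~Constantin and B.~Kolev, \emph{The theorem of Ker\'ekj\'art\'o on periodic homeomorphisms of the disc and the sphere}, Enseign. Math. (2) \textbf{40} (1994), 193--204.

\bibitem[Dev76]{Dev76}
R.~L.~Devaney, \emph{Reversible diffeomorphisms and flows}, Trans. Amer. Math. Soc. \textbf{218} (1976), 89--113.

\bibitem[DeV58]{DeV58}
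R.~DeVogelaere, \emph{On the structure of symmetric periodic solutions of conservative systems, with applications}, Contributions to the Theory of Nonlinear Oscillations IV, Princeton University Press, 1958, 53--84.

\bibitem[Fra92]{Fra92}
J.~Franks, \emph{Geodesics on $S^2$ and periodic points of annulus homeomorphisms}, Invent. Math. \textbf{108} (1992), 403--418.

\bibitem[Fra96]{Fra96}
J.~Franks, \emph{Area preserving homeomorphisms of open surfaces of genus zero}, New York J. Math. \textbf{2} (1996), 1--19.

\bibitem[Kan14]{Kan14}
J.~Kang, \emph{On reversible maps and symmetric periodic points}, arXiv:1410.3997 (2014).

\bibitem[LeC05]{LeC05}
P.~Le~Calvez, \emph{Une version feuillet\'ee \'equivariante du th\'eor\`eme de translation de Brouwer}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{102} (2005), 1--98.

\bibitem[LWY22]{LWY22}
H.~Liu, J.~Wang and J.~Yan, \emph{Refinements of Franks' theorem and applications in Reeb dynamics}, arXiv:2202.11517 (2022).

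\bibitem[Mun00]{Mun00}
J.~R.~Munkres, \emph{Topology}, 2nd ed., Prentice Hall, 2000.

\end{thebibliography}

\end{document}
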